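\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{Minimal resolutions of general modules\\ with two graded pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{{\mathbf P}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}
\def\cO{\mathcal{O}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\Sym{\mathrm{Sym}}\def\Hom{\mathrm{Hom}}\def\Pic{\mathrm{Pic}}
\def\qed{\Box}

\begin{document}

\maketitle

\begin{abstract}
We determine the Betti table of the general graded module with Hilbert function $(a,b)$ over a
polynomial ring in $n$ variables, for all $a,b,n$ and in every characteristic. It is the expected
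table exactly when $n\le a+b$. As consequences we obtain the complete list of pure Betti tables
with two rows, and the ranks of all the Koszul flattenings of a general tensor.
\end{abstract}

\section{Introduction}

The Hilbert function of a graded module determines the alternating sum of its Betti numbers in
each degree. For a general member of a family one expects that nothing cancels in these sums.
For points in projective space this is Lorenzini's minimal resolution conjecture
\cite{lorenzini}, which Eisenbud, Popescu, Schreyer and Walter showed to be false \cite{EPSW}.
The same problem arises for modules of finite length, see \cite{boij}. Its basic case is that of
modules with two graded pieces, of dimensions $a$ and $b$, over a polynomial ring in $n$
variables. Such a module is just a tensor of format $n\times a\times b$, and its Betti numbers
are the dimensions of the kernels and cokernels of the Koszul flattenings of this tensor.

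As far as we know, only parts of the answer were available. Pure resolutions exist in
suitable sizes \cite{EFW,ES}, and Eisenbud, Fl\o ystad and Weyman conjectured that every large
enough multiple of an integral pure table occurs \cite[Conjecture 6.1]{EFW}. For $a=b$, Ein,
Erman and Lazarsfeld obtained the expected table for arbitrarily large values of $a$, and observed
that the conjecture would give it for all large values \cite[Proposition 3.4]{EEL}. The format
$n=a+b-1$ was used by Landsberg and Ottaviani to bound the border rank of matrix multiplication
\cite{LO}. In the opposite direction, Green's exterior minors \cite{green} produce unexpected
syzygies when $n$ is large.

In this note we solve the problem for all formats. Let $m=\min(n,a+b-1)$, and for a polynomial
$P$ let $[P]_+$ be the sum of its terms with positive coefficients. We show that the two rows of the
Betti table of the general module are given by
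\begin{equation}\label{main}
\begin{aligned}
\sum_j\beta_{j,j}\,t^j&=(1+t)^{n-m}\,\big[(a-bt)(1+t)^m\big]_+,\\
\sum_j\beta_{j-1,j}\,t^j&=(1+t)^{n-m}\,\big[(bt-a)(1+t)^m\big]_+.
\end{aligned}
\end{equation}
In particular the expected table is the right one if and only if $n\le a+b$. For pure tables with
two rows we get the exact set of multiples that occur. We make no claim about modules with
more than two graded pieces.

The main point is the maximal rank statement for $n\le a+b$, with which we begin. To $n+1$ points
on an elliptic curve we attach a vector bundle, defined by the boundary map of a simplex, and we
identify it with the dual of a twisted symmetric power of a Picard bundle. This forces a certain
evaluation map to have maximal rank. When $n$ of the points lie in a coset of a finite subgroup,
this map is a Koszul flattening. The case of many variables is then treated by a direct
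computation with exterior minors.

\section{Few variables}

\subsection{General setting}

We work over an algebraically closed field $k$ of any characteristic. Let $V,A,B$ be vector spaces
of dimensions $n,a,b\ge 1$. A graded $\Sym V$-module $M$ with $M_0=A$, $M_1=B$ and no other
component is an arbitrary linear map $V\otimes A\ra B$. The word {\it general} refers to a
dense open subset of the space of these maps.

In degree $j$, the Koszul complex of $M$ has the single differential
$$\delta_j:\wedge^jV\otimes A\lra\wedge^{j-1}V\otimes B.$$
So the only Betti numbers $\beta_{i,j}=\dim\mathrm{Tor}_i(M,k)_j$ that can be non zero are
$\beta_{j,j}=\dim\ker\delta_j$ and $\beta_{j-1,j}=\dim\mathrm{coker}\,\delta_j$, and
\begin{equation}\label{euler}
\sum_j(\beta_{j,j}-\beta_{j-1,j})\,t^j=(a-bt)(1+t)^n.
\end{equation}
We say that $M$ has the {\it expected} Betti table if each $\delta_j$ has maximal rank.

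It will be convenient to transpose. Let $w_1,\ldots,w_n$ be a basis of $W=V^*$. Then $M$ is given by
$n$ linear maps $X_i:B^*\ra A^*$, and the transpose of $\delta_j$ is
$$\theta_j:\wedge^{j-1}W\otimes B^*\lra\wedge^jW\otimes A^*,\qquad
e\otimes\gamma\mapsto\sum_iw_i\wedge e\otimes X_i\gamma.$$
An element of the source is a family $(\gamma_J)$ in $B^*$, indexed by the subsets
$J\subset\{1,\ldots,n\}$ of size $j-1$. The component of its image with index
$I=\{i_1<\cdots<i_j\}$ is
\begin{equation}\label{koszul}
\sum_{r=1}^j(-1)^{r-1}X_{i_r}\gamma_{I\setminus i_r}.
\end{equation}

\subsection{Balanced bundles}

Let $C$ be an elliptic curve with origin $o$. We write $[x]$ for the divisor of a point $x$, and
$N_C$ for the multiplication by an integer $N$. Call a vector bundle $\cG$ on $C$ {\it balanced} if,
for some $N\ge1$, the bundle $N_C^*\cG$ is a direct sum of line bundles of the same degree. Line
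bundles are balanced. So are duals, tensor products and symmetric powers of balanced bundles, and
their pullbacks by isogenies.

\begin{lemma}\label{vanishing}
Let $\cG$ be balanced. If $\deg\cG<0$ then $H^0(\cG)=0$, and if $\deg\cG>0$ then $H^1(\cG)=0$.
If $\deg\cG=0$, then $H^0(\cG\otimes\xi)=0$ for all but finitely many $\xi\in\Pic^0(C)$.
\end{lemma}

\noindent{\it Proof}. Sections of $\cG$ inject into sections of $N_C^*\cG$. This gives the first
claim, and the second one follows by Serre duality. In degree zero, $\cG\otimes\xi$ can have a non zero
section only if $N_C^*\xi=\xi^N$ is the inverse of one of the summands of $N_C^*\cG$. $\qed$

\medskip
Our examples come from symmetric products, whose description goes back to Atiyah \cite{atiyah}.
Let $p_1,p_2$ be the projections of $C\times C$ and $\Delta$ its diagonal. For $j\ge1$ let
$$\cL_j=\cO(\Delta)\otimes p_1^*\cO_C((j-1)[o]),\qquad\cP_j=p_{2*}\cL_j.$$
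The bundle $\cP_j$ has rank $j$. By Riemann-Roch on $C\times C$, its degree is
$\chi(\cL_j)=\cL_j^2/2=j-1$. Let $C_j$ be the variety of effective divisors of degree $j$. By Abel's
theorem, the sum map $\sigma:C_j\ra C$ is the bundle of lines in $\cP_j$.

\begin{lemma}\label{picard}
The bundle $\cP_j$ is balanced.
\end{lemma}

\noindent{\it Proof}. Translation by $x\in C$ maps $\sigma^{-1}(o)$ isomorphically onto
$\sigma^{-1}(jx)$. These translations identify $C\times\sigma^{-1}(o)$ with the pullback of $\sigma$ by
$j_C$. So the projective bundle of $j_C^*\cP_j$ is trivial, and $j_C^*\cP_j$ is a sum of copies of
one line bundle. $\qed$

\subsection{The bundle of a simplex}

Fix distinct points $x_0,\ldots,x_n$ of $C$ and an integer $1\le j\le n$. For
$I\subset\{0,\ldots,n\}$, let $x_I\in C$ be the sum of the $x_i$, $i\in I$, for the group law.

Let $U$ have basis $u_0,\ldots,u_n$, and let $U'$ be the kernel of the linear form with value one on
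each $u_i$. Contraction with this form is the simplicial boundary
$\partial:\wedge^jU\ra\wedge^{j-1}U'$. For $I$ of size $j$, let $u_I$ be the wedge product of the
$u_i$, $i\in I$, in increasing order. Then $\partial u_I$ generates the top exterior power of
$U'\cap\langle u_i,\,i\in I\rangle$. We define a vector bundle $\cK$ by the sequence
\begin{equation}\label{simplex}
0\lra\cK\lra(\wedge^{j-1}U')^*\otimes\cO_C\lra\bigoplus_{|I|=j}k_{x_I}\lra0,
\end{equation}
where $k_x$ is the skyscraper sheaf at $x$, and a local section $f$ is sent to the numbers
$\langle f(x_I),\partial u_I\rangle$.

The points $x_I$ need not be distinct, but the last map is surjective anyway. Indeed, two
distinct subsets of size $j$ with the same sum cannot have $j-1$ elements in common. So the vectors
$\partial u_I$ attached to a given point involve disjoint sets of basis vectors of $\wedge^{j-1}U$,
and are independent. Hence $\cK$ has rank $\binom n{j-1}$ and degree $-\binom{n+1}j$.

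To identify $\cK$ we use the determinant of a tautological bundle on $C_j$, a tool familiar in
the study of syzygies from the work of Voisin \cite{voisin} and of Ein and Lazarsfeld \cite{EL}.

\begin{proposition}\label{key}
The bundle $\cK$ is balanced.
\end{proposition}

\noindent{\it Proof}. Let $L=\cO_C([x_0]+\cdots+[x_n])$ and $l=n+1-j\ge1$. The bundle
$\cV=p_{2*}(p_1^*L\otimes\cL_j^{-1})$ has rank $l$, and degree $-(l+1)$ by Riemann-Roch. On $C_j$,
multiplication of sections gives an exact sequence of vector bundles
$$0\lra\sigma^*\cV\otimes\cO(-1)\lra H^0(L)\otimes\cO_{C_j}\lra\cQ\lra0,$$
whose fiber at a divisor $D$ is $0\ra H^0(L(-D))\ra H^0(L)\ra H^0(L_{|D})\ra0$. Let
$$\cR=\sigma_*\det\cQ=\Sym^l(\cP_j^*)\otimes\det\cV^*.$$
This bundle is balanced by Lemma \ref{picard}. Its rank is $\binom n{j-1}$ and its slope is
$$l+1-\frac{l(j-1)}j=\frac{n+1}j,$$
so its degree is $\binom{n+1}j$. Its fiber at $z$ is $H^0(\sigma^{-1}(z),\det\cQ)$. We will show that
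$\cK\simeq\cR^*$.

View $H^0(L)$ as the space of rational functions with at most simple poles at the $x_i$.
Taking residues against a non zero regular one-form identifies $H^0(L)/k\cdot1$ with $U'$. The map
$\wedge^jH^0(L)\ra H^0(\det\cQ)$ therefore induces
$$\iota:\wedge^{j-1}U'\otimes\cO_C\lra\cR,\qquad\zeta\mapsto1\wedge\zeta.$$

We first check that $\iota$ is generically injective. For $1\le i\le n$ let $h_i$ be a function
with residues $u_i-u_0$. As a section of $L$, it vanishes at $x_s$ for $s\ne0,i$, and not at $x_i$. The
section $1$ vanishes exactly at $x_0,\ldots,x_n$. The wedge products $h_J$, for
$J\subset\{1,\ldots,n\}$ of size $j-1$, give a basis of $\wedge^{j-1}U'$. For $z$ general, none of the
points $z-x_J$ is one of the $x_i$. Then the divisors
$$D_J=[z-x_J]+\sum_{i\in J}[x_i]\in\sigma^{-1}(z)$$
are reduced, and $1\wedge h_{J'}$ is non zero at $D_J$ if and only if $J'=J$. So $\iota$ is injective on
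the fiber at $z$.

Next we check that $\iota(\partial u_I)$ vanishes at $x_I$, for each $I\subset\{0,\ldots,n\}$ of size
$j$. Let $Z=\sum_{i\in I}[x_i]$. The element $1\wedge\partial u_I$ generates the top exterior power of
the $j$-dimensional subspace $H^0(\cO_C(Z))$ of $H^0(L)$. Any $D\in\sigma^{-1}(x_I)$ is linearly
equivalent to $Z$, so this subspace contains a function with divisor $D-Z$. This function belongs to
$H^0(L(-D))$. Hence $1\wedge\partial u_I$ vanishes at $D$, as required.

Since the ranks agree, the first point shows that the transpose of $\iota$ embeds $\cR^*$ into
$(\wedge^{j-1}U')^*\otimes\cO_C$. By the second point its image lies in $\cK$. As $\cR^*$ and $\cK$ have
the same rank and the same degree, they are isomorphic. $\qed$

\subsection{Maximal rank}

No generality assumption was made on the points $x_i$. We now put them in a very special position.

\begin{proposition}\label{few}
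If $n\le a+b$, the general module has the expected Betti table.
\end{proposition}

\noindent{\it Proof}. Maximal rank is an open condition on an affine space. So it is enough to fix
$1\le j\le n$ and to find one tensor for which $\theta_j$ has maximal rank.

Choose an elliptic curve $C$, ordinary if the characteristic is positive. Then $C(k)$ has a subgroup
$G$ of order $a+b$. Let $\pi:C\ra C'=C/G$ be the quotient. On $C'$, the bundle
$\cF'=\cP_a^*([o])\otimes\xi$, with $\xi\in\Pic^0(C')$, is balanced of rank $a$ and degree one. So
$\cF=\pi^*\cF'$ is balanced of rank $a$ and degree $a+b$. For every $z\in C$, Lemma \ref{vanishing}
shows that $H^1(\cF(-[z]))=0$. Hence $h^0(\cF(-[z]))=b$, and $H^0(\cF)$ surjects onto the fiber $\cF_z$.

Choose $c\in C\setminus G$. Since $n\le a+b$, we can also choose distinct elements $g_1,\ldots,g_n$
of $G$. We apply the previous section to the points
$$x_0=o,\qquad x_i=c+g_i\quad(1\le i\le n).$$
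By Proposition \ref{key}, $\cK\otimes\cF$ is balanced. The map $\pi^*$ has finite kernel on
$\Pic^0(C')$, so by Lemma \ref{vanishing} we can choose $\xi$ such that $H^0(\cK\otimes\cF)$ or
$H^1(\cK\otimes\cF)$ vanishes. Tensoring (\ref{simplex}) with $\cF$, we conclude that
$$\Phi:\Hom(\wedge^{j-1}U',H^0(\cF))\lra\bigoplus_{|I|=j}\cF_{x_I}$$
has maximal rank.

The vectors $\partial u_{\{0\}\cup J}$, for $J\subset\{1,\ldots,n\}$ of size $j-1$, form a basis of
$\wedge^{j-1}U'$. So an element of the source of $\Phi$ is a family of sections $(f_J)$. The component
of its image with index $\{0\}\cup J$ is $f_J(x_J)$. If $I=\{i_1<\cdots<i_j\}$ does not contain $0$, the
relation $\partial\partial u_{\{0\}\cup I}=0$ shows that the component with index $I$ is
\begin{equation}\label{evaluation}
\sum_{r=1}^j(-1)^{r-1}f_{I\setminus i_r}(x_I).
\end{equation}
The components of the first kind define a surjective map. Restricting to its kernel, we get a map
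$$\Phi':\bigoplus_JH^0(\cF(-[x_J]))\lra\bigoplus_{0\notin I}\cF_{x_I}$$
given by (\ref{evaluation}), with the same kernel and cokernel as $\Phi$.

It remains to recognize $\Phi'$. Since $\cF$ is a pullback, its fibers along a coset of $G$ are
canonically identified, and its sections can be translated by $G$. Let
$$B^*=H^0(\cF(-[(j-1)c])),\qquad A^*=\cF'_{\pi(jc)},\qquad X_i\gamma=\gamma(jc+g_i).$$
These spaces have dimensions $b$ and $a$. Each fiber $\cF_{x_I}$ in the target of $\Phi'$ is equal to
$A^*$. With $g_J=\sum_{i\in J}g_i$ we have $x_J=(j-1)c+g_J$, so the formula $\gamma_J(z)=f_J(z+g_J)$
identifies $H^0(\cF(-[x_J]))$ with $B^*$. Finally, for $I=J\cup\{i\}$,
$$f_J(x_I)=f_J(jc+g_i+g_J)=X_i\gamma_J.$$
Thus (\ref{evaluation}) becomes (\ref{koszul}), and $\Phi'$ is the map $\theta_j$ of the tensor
$(X_1,\ldots,X_n)$. $\qed$

\medskip\noindent{\it Remarks}. \begin{enumerate}
\item The hypothesis $n\le a+b$ was only used to find $n$ distinct points in a coset of $G$. We will
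see that it cannot be weakened.
\item Generic vanishing for vector bundles on curves also governs the minimal resolutions of
general points on curves, in the work of Farkas, Musta\c t\u a and Popa \cite{FMP}.
\end{enumerate}

\section{Many variables}

\subsection{Exterior minors}

Suppose now that $n\ge a+b-1$, so that $m=a+b-1$. We consider our tensor as the pairing
$$\psi:A\times B^*\lra W,\qquad\psi(\alpha,\gamma)=\sum_i\langle X_i\gamma,\alpha\rangle w_i.$$
It is called {\it one-generic} if $\psi(\alpha,\gamma)\ne0$ whenever $\alpha$ and $\gamma$ are non zero.
This is an open condition, and it is satisfied by the multiplication of polynomials in one variable of
degrees less than $a$ and $b$. So it holds for the general module, and we assume it in this section.

Fix bases $\alpha_1,\ldots,\alpha_a$ of $A$ and $\gamma_1,\ldots,\gamma_b$ of $B^*$. In the exterior
algebra $E=\wedge W$, let $\fa$ and $\fb$ be the ideals generated respectively by the elements
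$$\eta(\gamma)=\psi(\alpha_1,\gamma)\wedge\cdots\wedge\psi(\alpha_a,\gamma),\qquad
\omega(\alpha)=\psi(\alpha,\gamma_1)\wedge\cdots\wedge\psi(\alpha,\gamma_b).$$
For non zero $\alpha$ and $\gamma$, the vector $\psi(\alpha,\gamma)$ divides both $\eta(\gamma)$ and
$\omega(\alpha)$. Therefore $\fa\fb=0$.

The first step in the next proof is Green's theorem on exterior minors \cite{green}, for which we
include an argument. Related annihilators for generic matrices are studied in \cite{EW}.

\begin{lemma}\label{minors}
The ideal $\fa$ is the annihilator of $\fb$, and its Hilbert series is
$$(1+t)^{n-m}\sum_{i\ge a}\binom mit^i.$$
\end{lemma}

\noindent{\it Proof}. Suppose first that $n=m$. On the space $\PP^{b-1}$ of lines in $B^*$, the
pairing embeds $A\otimes\cO(-1)$ as a subbundle of $W\otimes\cO$, with a quotient $Q$ of rank $b-1$.
The line bundle $\wedge^{b-1}Q$ has a Koszul resolution with terms
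$$\Gamma^iA\otimes\wedge^{b-1-i}W\otimes\cO(-i),\qquad0\le i\le b-1,$$
where $\Gamma^i$ denotes a divided power. The terms with $i>0$ have no cohomology, so
$\wedge^{b-1}W\simeq H^0(\wedge^{b-1}Q)$. Hence an element $\zeta\in\wedge^{b-1}W$ such that
$\zeta\wedge\eta(\gamma)=0$ for all $\gamma$ must vanish. In other words the $\eta(\gamma)$ span
$\wedge^aW$. Symmetrically, the $\omega(\alpha)$ span $\wedge^bW$.

In general, the points $[\psi(\alpha,\gamma)]$ form a closed subvariety of $\PP W$ of dimension at most
$m-1$. So we can write $W=W_0\oplus W_1$, with $\dim W_0=m$, in such a way that the projection of $\psi$
to $W_0$ is still one-generic. Filter $E$ by the powers of the ideal generated by $W_1$. By the
previous case, the associated graded ideals satisfy
$$\mathrm{gr}\,\fa\supset\wedge^{\ge a}W_0\otimes\wedge W_1,\qquad
\mathrm{gr}\,\fb\supset\wedge^{\ge b}W_0\otimes\wedge W_1.$$
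The dimensions of the right hand sides add up to $2^n$. On the other hand, the pairing
$E\times E\ra\wedge^nW$ is perfect, so the annihilator of $\fb$ has dimension at most $2^n-\dim\fb$.
This annihilator contains $\fa$. All three inclusions must therefore be equalities. $\qed$

\medskip
Let $K_b$ be the direct sum of the kernels of the $\theta_j$. It is the graded space of tuples
$(e_1,\ldots,e_b)\in E^b$ such that
\begin{equation}\label{kernel}
\sum_{s=1}^b\psi(\alpha,\gamma_s)\wedge e_s=0\qquad\mbox{for all }\alpha\in A.
\end{equation}

\begin{proposition}\label{many}
The Hilbert series of $K_b$ is $(1+t)^{n-m}P_{a,b}(t)$, for a polynomial $P_{a,b}$ that depends
neither on $n$ nor on the one-generic pairing $\psi$.
\end{proposition}

\noindent{\it Proof}. Consider the projection $K_b\ra E$ to the last component. Its kernel is the
space $K_{b-1}$ defined by the restriction of $\psi$ to
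$A\times\langle\gamma_1,\ldots,\gamma_{b-1}\rangle$, which is again one-generic. We claim that its image
is $\fa$.

Multiplying (\ref{kernel}) by the product of the $\psi(\alpha,\gamma_s)$ for $s<b$, we get
$\omega(\alpha)\wedge e_b=0$. So $e_b\in\fa$ by Lemma \ref{minors}. Conversely, let
$\gamma=\sum_sc_s\gamma_s$ and $e\in E$. Since $\psi(\alpha,\gamma)\wedge\eta(\gamma)=0$, the elements
$e_s=c_s\,\eta(\gamma)\wedge e$ satisfy (\ref{kernel}). So the image contains $\eta(\gamma)\wedge E$
whenever $c_b\ne0$, hence for all $\gamma$ by density. This proves the claim.

By induction on $b$, starting from $K_0=0$, Lemma \ref{minors} gives the statement with
$$P_{a,b}(t)=\sum_{s=1}^b(1+t)^{b-s}\sum_{i\ge a}\binom{a+s-1}it^i.\qquad\qed$$

\subsection{The Betti table}

We can now put the two ranges together.

\begin{theorem}\label{table}
For all $a,b,n\ge1$, the Betti numbers of the general module with Hilbert function $(a,b)$ are given by
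(\ref{main}), with $m=\min(n,a+b-1)$. When $n\ge a+b-1$, the same formulas hold for every one-generic
module. The general module has the expected Betti table if and only if $n\le a+b$.
\end{theorem}

\noindent{\it Proof}. For $n\le a+b-1$, the formulas follow from Proposition \ref{few} and
(\ref{euler}). For $n\ge a+b-1$ and a one-generic module, Proposition \ref{many} gives
$$\sum_j\beta_{j-1,j}\,t^j=(1+t)^{n-m}\,tP_{a,b}(t).$$
Comparing the two results for $n=m$, we find $tP_{a,b}(t)=[(bt-a)(1+t)^m]_+$. This is the second formula
in (\ref{main}), and the first one follows from (\ref{euler}).

For the last claim, note that
$$(a-bt)(1+t)^{a+b-1}=\sum_j(a-j)\binom{a+b}jt^j.$$
So for $n\ge a+b-1$, the general module satisfies
\begin{equation}\label{ranges}
\beta_{j,j}\ne0\iff0\le j\le n-b,\qquad\beta_{j-1,j}\ne0\iff a+1\le j\le n+1.
\end{equation}
These two intervals meet exactly when $n>a+b$. $\qed$

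\medskip\noindent{\it Remarks}. \begin{enumerate}
\item By semicontinuity, (\ref{main}) is a sharp lower bound for the Betti numbers of all modules with
Hilbert function $(a,b)$. For example, if $a=b$ and $n\ge2a-1$, the total Betti number is at least
$a\binom{2a}a2^{n-2a+1}$. This may be compared with Chang's bounds for modules killed by the square of
the maximal ideal \cite{chang}.
\item The first series in (\ref{main}) is also the Hilbert series of the cokernel of a general
$a\times b$ matrix of linear forms over the exterior algebra on $n$ generators.
\end{enumerate}

\subsection{Pure resolutions}

Fix $1\le p\le n$ and consider the degree sequence
$$d=(0,1,\ldots,p-1,p+1,\ldots,n+1).$$
Up to a shift, these are the degree sequences of the pure tables with two rows. Some small integral
tables of this type do not come from modules, see \cite{erman}. We can say precisely which ones do.

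\begin{corollary}
There is a module of finite length with $a\ge1$ minimal generators and a pure resolution of type $d$
if and only if $p$ divides $a(n+1)$ and $a\ge p$. Equivalently, $r$ times the smallest integral pure
table of type $d$ comes from a module if and only if $r\ge\gcd(p,n+1)$.
\end{corollary}

\noindent{\it Proof}. Such a module is generated in degree zero and has its socle in degree one. So it
has two graded pieces, and $\delta_p$ is bijective. Comparing dimensions gives $p(a+b)=a(n+1)$. If $a<p$,
then $n\ge a+b$, and (\ref{ranges}) shows that $\delta_p$ is not surjective for the general module,
hence for no module at all.

Conversely, suppose that $a\ge p$ and that $p(a+b)=a(n+1)$ defines an integer $b$. Then $b\ge1$ and
$n<a+b$. By Proposition \ref{few}, for the general module $\delta_j$ is surjective for $j\le p$ and
injective for $j\ge p$. So its resolution is pure of type $d$.

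Finally, by (\ref{euler}) a pure table of type $d$ is integral exactly when $a$ and $b$ are integers,
that is, when $a$ is a multiple of $p/\gcd(p,n+1)$. $\qed$

\subsection{Square matrices}

For $a=b=s$, Theorem \ref{table} says that the table found in \cite[Proposition 3.4]{EEL} for
arbitrarily large $s$ is the general one precisely when $2s\ge n$. For $n=2h+1$, the middle flattening
$\theta_{h+1}$ is a square matrix of size $s\binom{2h+1}h$. Its invertibility for $s=h+1$ is proved in
\cite{LO}, and Derksen and Makam used this case to compare the commutative and non-commutative ranks of
linear matrices \cite{DM}. The theorem gives the rank for every size.

\begin{corollary}
The middle Koszul flattening of a general tensor of format $(2h+1)\times s\times s$ is invertible if and
only if $s\ge h+1$. For $s\le h$ its corank is
$$\sum_{j>s}(j-s)\binom{2s}j\binom{2h+2-2s}{h+1-j}.$$
\end{corollary}

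For fixed $s$ and $h\ra\infty$, the ratio of this corank to the size of the matrix tends to
$\binom{2s}s4^{-s}$.

\begin{thebibliography}{Aa}

\bibitem{atiyah} Atiyah M., {\it Vector bundles over an elliptic curve},
Proc. London Math. Soc. {\bf 7} (1957), 414--452.

\bibitem{boij} Boij M., {\it Artin level modules}, J. Algebra {\bf 226} (2000), 361--374.

\bibitem{chang} Chang S.-T., {\it Betti numbers of modules of exponent two over regular local rings},
J. Algebra {\bf 193} (1997), 640--659.

\bibitem{DM} Derksen H., Makam V., {\it On non-commutative rank and tensor rank},
Linear Multilinear Algebra {\bf 66} (2018), 1069--1084.

\bibitem{EEL} Ein L., Erman D., Lazarsfeld R., {\it Asymptotics of random Betti tables},
J. Reine Angew. Math. {\bf 702} (2015), 55--75, arXiv:1207.5467.

\bibitem{EL} Ein L., Lazarsfeld R., {\it The gonality conjecture on syzygies of algebraic curves of
large degree}, Publ. Math. IH\'ES {\bf 122} (2015), 301--313.

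\bibitem{EFW} Eisenbud D., Fl\o ystad G., Weyman J., {\it The existence of equivariant pure free
resolutions}, Ann. Inst. Fourier {\bf 61} (2011), 905--926.

\bibitem{EPSW} Eisenbud D., Popescu S., Schreyer F.-O., Walter C., {\it Exterior algebra methods for the
minimal resolution conjecture}, Duke Math. J. {\bf 112} (2002), 379--395.

\bibitem{ES} Eisenbud D., Schreyer F.-O., {\it Betti numbers of graded modules and cohomology of vector
bundles}, J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem{EW} Eisenbud D., Weyman J., {\it Fitting's lemma for $\mathbf{Z}/2$-graded modules},
Trans. Amer. Math. Soc. {\bf 355} (2003), 4451--4473.

\bibitem{erman} Erman D., {\it The semigroup of Betti diagrams},
Algebra Number Theory {\bf 3} (2009), 341--365.

\bibitem{FMP} Farkas G., Musta\c t\u a M., Popa M., {\it Divisors on $\mathcal{M}_{g,g+1}$ and the minimal
resolution conjecture for points on canonical curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003),
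553--581.

\bibitem{green} Green M., {\it The Eisenbud-Koh-Stillman conjecture on linear syzygies},
Invent. Math. {\bf 136} (1999), 411--418.

\bibitem{LO} Landsberg J., Ottaviani G., {\it New lower bounds for the border rank of matrix
multiplication}, Theory Comput. {\bf 11} (2015), 285--298.

\bibitem{lorenzini} Lorenzini A., {\it The minimal resolution conjecture},
J. Algebra {\bf 156} (1993), 5--35.

\bibitem{voisin} Voisin C., {\it Green's generic syzygy conjecture for curves of even genus lying on a
K3 surface}, J. Eur. Math. Soc. {\bf 4} (2002), 363--404.

\end{thebibliography}
\end{document}
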